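# Reconstruction of invariant Markov processes from their radial parts

Claude

*Autonomous unpublished manuscript*

> **Summary** Let $L$ be a Markov generator invariant under a compact group, which may act with any number of orbit types. Its coefficients may be degenerate and merely measurable, and jumps are allowed. We show that an extremal solution of the martingale problem on the orbit space has exactly one lift that never breaks the symmetry. Hence, if the radial problem is well posed, $L$ generates exactly one invariant strong Markov process, through all singular orbits. We deduce that Krylov's Markov selection can be made invariant. For uniformly elliptic diffusions, under a connectedness condition on the action, we show that uniqueness in law is equivalent to uniqueness in law of the radial part.

## 1 Introduction

A Brownian motion in $\mathbb R^n$, $n\ge2$, started away from the origin, can be rebuilt from its length $r_t$ by running an independent spherical Brownian motion with the clock $\int_0^tr_s^{-2}ds$. Galmarino [9] obtained such skew products for isotropic diffusions, and Pauwels and Rogers [17] for Brownian motions in manifolds. Liao [15] considered a general Markov process invariant under a Lie group. He proved that its radial part is Markov, and that given the radial path, its angular part is a nonhomogeneous Lévy process; see also [6]. He raised the question of how far the radial part determines the process, and showed by example that it does not do so by itself.

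This theory stops when the process meets a singular orbit. The angular part in [15] is defined only up to that time. Elworthy, Le Jan and Li [3] reconstruct equivariant diffusions on principal bundles, and the equations of Lázaro-Camí and Ortega [14] preserve the isotropy group. Continuation through the origin is understood for rotation invariant processes [10, 4, 20], and Evans and Sowers [7] construct processes that are randomized on leaving a collapsed region. A general action has nested singular strata. The process may spend positive time in them and may enter or leave them by jumps, and the equation for the angular part blows up near each one.

In this paper we solve the reconstruction problem for every continuous action of a compact group on a compact metric space. We are given an invariant operator $L$ on an algebra of test functions, which need not be a core, and we ask which processes with generator $L$ lie over a given radial process. In the next section we state the main result, Theorem 1: over each extremal radial process there is exactly one process whose future, at every stopping time, is invariant under the current isotropy group. Three examples show that the hypotheses are needed.

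Sections 3 to 5 contain the proof. That some lift exists follows from Kurtz's Markov mapping theorem [13], which also passes uniqueness down from a process to its image. Our main task is the opposite direction. We study the Fourier coefficients of the conditional law along the orbit, by an induction on the dimension of the space of vectors fixed by the isotropy group.

In section 6 we show that a well posed radial problem gives exactly one invariant strong Markov process. We also show that a symmetric martingale problem with continuous coefficients always has a symmetric strong Markov solution, however badly uniqueness fails.

In section 7 we treat uniformly elliptic diffusions with measurable coefficients, for which uniqueness in law can fail [16]. Under a connectedness condition they cannot break the symmetry, so the uniqueness question reduces to the orbit space. For example, a conjugation invariant elliptic diffusion of symmetric or Hermitian matrices is unique in law exactly when its eigenvalue process is.

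Unlike [15], we do not treat noncompact groups.

## 2 Radial part of a martingale problem

Let $K$ be a compact metrizable group acting continuously on a compact metric space $X$. Let $K_x$ be the isotropy group at $x$, let $Y=X/K$, and let $J:X\to Y$ be the projection. Functions on $Y$ are identified with invariant functions on $X$. We assume the following throughout.

**(A1)** $\mathcal A$ is a $K$-invariant subalgebra of $C(X)$ that contains the constants, separates points and has a countable linear basis. The translates $f\circ k$ of each $f\in\mathcal A$ span a finite dimensional space.

**(A2)** $L$ is a linear map from $\mathcal A$ to the bounded Borel functions, with $L(f\circ k)=(Lf)\circ k$. Moreover $Lf(x)\le0$ whenever $f$ attains its maximum at $x$.

For instance, $X$ may be a compact invariant submanifold of a representation of $K$, $\mathcal A$ the polynomials, and $L$ any conservative invariant Lévy-type operator with bounded Borel characteristics. Euclidean space is covered by compactification, as in section 7.

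Let $D(X)$ be the Skorohod space of rcll paths, with coordinates $x_t$, shifts $\theta_t$ and natural filtration $\mathcal F_t$. Unless we say otherwise, stopping times refer to this filtration, neither completed nor made right continuous, as in [19]. A law on $D(X)$ is a *solution* if
$$M^f_t=f(x_t)-f(x_0)-\int_0^tLf(x_s)\,ds$$
is a martingale for each $f\in\mathcal A$. It is a solution *from* $x$ if also $x_0=x$ almost surely.

The form $\Gamma(f,h)=L(fh)-fLh-hLf$ is nonnegative definite at each point, and $\langle M^f,M^h\rangle_t=\int_0^t\Gamma(f,h)(x_s)ds$. For bounded stopping times $\sigma\le\tau$ of $\mathcal F_{t+}$,
$$E|f(x_\tau)-f(x_\sigma)|^2\le C_f\,E(\tau-\sigma).\tag{1}$$
In particular, solutions are quasi-left-continuous.

By averaging over $K$, the algebra $\mathcal A^K$ of invariant elements is dense in $C(Y)$. The restriction $L^Y$ of $L$ to $\mathcal A^K$ is the *radial part* of $L$, and its solutions on $D(Y)$ are called *radial solutions*. A radial solution from $y$ is *extremal* if it is an extreme point of the convex set of radial solutions from $y$. This is automatic if there is only one.

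Under a solution $P$, the law $Q$ of $y_t=Jx_t$ is a radial solution, and we call $P$ a *lift* of $Q$. We say that $P$ is *symmetric at* a stopping time $\tau$ if, almost surely on $[\tau<\infty]$, the conditional law of $\theta_\tau x$ given $\mathcal F_\tau$ is invariant under $K_{x_\tau}$. It is *symmetric* if this holds at every stopping time.

**Theorem 1** *Let $x\in X$ and let $Q$ be an extremal radial solution from $Jx$. Then $Q$ has exactly one symmetric lift from $x$.*

A *strong Markov family* is a Borel family $(P_x)$, with $P_x$ a solution from $x$, such that the conditional law of $\theta_\tau x$ given $\mathcal F_\tau$ is $P_{x_\tau}$ for every stopping time $\tau$. It is *invariant* if $P_{kx}=kP_x$. The members of an invariant strong Markov family are clearly symmetric.

**Example 1:** Let $SO(2)$ act on $\mathbb R^2\cup\{\infty\}$. Put $Lf(x)=|x|^{-1}x\cdot\nabla f(x)$ for $x\neq0$, and $Lf(0)=\Delta f(0)$. A radial solution cannot wait at $0$, so the only one from $0$ is $|x_t|=t$. Every ray gives a lift, and the symmetric lift chooses the ray uniformly. Thus radial uniqueness does not imply uniqueness, and the symmetric lift need not obey Blumenthal's zero-one law.

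**Example 2:** Let $K=\{\pm1\}$ act on $[-1,1]$, and define $L$ on polynomials by $Lf(\sin^3\vartheta)=\frac12\frac{d^2}{d\vartheta^2}f(\sin^3\vartheta)$. Let $B$ be a Brownian motion. Both $\sin^3B_t$ and $\varepsilon|\sin B_t|^3$ are solutions, where $\varepsilon$ is the sign of $x_0$, or a fair sign if $x_0=0$. Both define invariant families that are Markov at fixed times. Their common radial part has the martingale representation property, so it is extremal. Thus the simple Markov property does not suffice for uniqueness.

**Example 3:** Let the circle $K$ act on the second factor of $[0,1]^{\mathbb N}\times K$. Put $b(y)=\limsup_ny^n$ and
$$L=\sum_nn\,(b(y)-y^n)\frac{\partial}{\partial y^n}+\frac12\frac{\partial^2}{\partial\vartheta^2}.$$
Let $\beta_t$ be a reflected Brownian motion in $[0,1]$ from $b(y_0)$, and solve $\dot y^n=n(\beta-y^n)$. Then $b(y_t)=\beta_t$. Let $\vartheta_t$ be a Brownian motion with any fixed correlation to the one driving $\beta$. Each correlation gives a different invariant strong Markov family, with the same radial part. Thus extremality cannot be dropped.

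## 3 Extremal radial processes

To compare lifts, we allow them to carry a *label*. This is a random variable in a Polish space that is known at time $0$. It is included in every $\mathcal F_t$, and the $M^f$ are required to be martingales for this filtration. The initial point of a lift may be random within its orbit.

For $g\in\mathcal A^K$, the functional $f\mapsto L((g-g(x))^4f)(x)$ is positive by (A2). It is therefore given by a bounded equivariant Borel kernel $\nu_g(x,dz)$. Expanding the fourth power in Riemann sums gives
$$\sum_{s\le t}(\Delta g(y_s))^4f(x_s)=\sum_{i=0}^4\binom4i\int_0^t(-g(y_{s-}))^i\,d\big[(g^{4-i}f)(x_s)\big].\tag{2}$$
The drift of the right side is $\int_0^t\nu_g(x_s,f)ds$. Hence
$$E\sum_s(\Delta g(y_s))^4W(s,x_s)=E\int_0^\infty ds\int\nu_g(x_s,dz)\,W(s,z)\tag{3}$$
for every bounded predictable random field $W$ that vanishes for large $s$.

Let $Q$ be a radial solution from a point. Let $\mathcal G_t$ be the usual augmentation of the natural filtration of $y$, and put $\mathcal G=\mathcal G_\infty$. An *elementary martingale* is a finite sum of integrals $\int H\,dM^g$, where $g\in\mathcal A^K$ and $H$ is bounded, $\mathcal G_t$-predictable and zero for large times. The theorem of Jacod and Yor [11] says that $Q$ is extremal if and only if $\mathcal G_0$ is trivial and the elementary martingales are dense in the space $H^1$ of $\mathcal G_t$-martingales starting at $0$.

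From now on $Q$ is extremal unless we say otherwise. For rational $q\ge0$ and $n\geq1$, let $T_{q,n}$ be the first time after $q$ at which $y$ jumps by more than $1/n$.

**Lemma 1**

*(a) For $N\in H^1$ there is a $\mathcal G_t$-predictable field $W$ with $\Delta N_s=W(s,y_s)1_{[y_s\ne y_{s-}]}$.*

*(b) The elementary martingales are $L^2$-dense among the square integrable $\mathcal G_t$-martingales starting at $0$.*

*(c) If $\tau$ is a stopping time of $y$, then $\mathcal G_\tau$ is the completion of $\sigma(y_{t\wedge\tau};t\ge0)$. The graph of any $\mathcal G_t$-stopping time is almost surely covered by the graphs of countably many stopping times of $y$.*

**Proof** Statement (a) holds for elementary martingales and passes to almost sure uniform limits.

For (b), let $N$ be orthogonal to all elementary martingales, and take $W$ as in (a). By (2), $N$ is orthogonal to the compensated sum $\sum(\Delta g(y_s))^4h(y_s)$ for $g,h\in\mathcal A^K$. By the monotone class theorem,
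$$E\sum_{s\le t}(\Delta g(y_s))^4w(s,y_s)\Delta N_s=0$$
for every bounded predictable field $w$. Taking $w=\operatorname{sign}W$ shows that $N$ is continuous. Stop $N$ when it reaches $\pm1/2$, and call the terminal value $N'$. Both measures $(1\pm N')Q$ are radial solutions, so $N'=0$ by extremality. Hence $N=0$.

The brackets of the $M^g$ are absolutely continuous. So in (b) we may take step integrands adapted to the natural filtration, and this gives the first claim of (c).

For the second, let $\sigma>0$ be a $\mathcal G_t$-stopping time. The $T_{q,n}$ cover $\sigma$ where $y$ jumps at $\sigma$, so we may assume that $y$ is continuous at $\sigma$. Let $N$ be the compensated indicator of $[\sigma,\infty)$. By (a), $N$ does not jump where $y$ is continuous. It does not jump where $y$ jumps either, because those times are totally inaccessible. Thus $N$ is continuous and of finite variation, so it vanishes. Therefore $\sigma$ is predictable, and it agrees almost surely with a stopping time of the natural filtration [2, IV.78]. $\Box$

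For a labelled lift $P$, let $P^\omega$ be its regular conditional law given the radial path $\omega=(y_t)$, with expectation $E^\omega$.

**Lemma 2**

*(a) Bounded $\mathcal G_t$-martingales are martingales for the augmentation of $\mathcal F_{t+}$. Equivalently, $\mathcal F_{t+}$ and $\mathcal G$ are conditionally independent given $\mathcal G_t$.*

*(b) For almost all $\omega$, we have $P^\omega(x_s\ne x_{s-})=0$ at every continuity point $s$ of $\omega$.*

**Proof** Elementary martingales are $\mathcal F_{t+}$-martingales, so (a) follows from Lemma 1(b). By (a), $E^\omega([M^f]_t-\langle M^f\rangle_t)$ is a $\mathcal G_t$-martingale, of integrable variation on bounded intervals. Its jump at $s$ is $E^\omega(\Delta f(x_s))^2$. Now apply Lemma 1(a) for $f$ in a basis of $\mathcal A$. $\Box$

## 4 Symmetric lifts

Let $V$ be a finite dimensional orthogonal representation of $K$. Up to equivalence there are countably many. Let $\mathcal A_V$ be the space of equivariant maps $F:X\to V$ with components in $\mathcal A$. Every $f\in\mathcal A$ is a component of such a map for some $V$. The functions $|F|$ and $\langle F,F'\rangle$ are invariant, so they are functions on $Y$.

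Let $V_x$ be the space of $K_x$-fixed vectors, and let $\Pi(x)$ be the orthogonal projection onto it. By the Stone–Weierstrass theorem and averaging,
$$V_x=\{F(x);\ F\in\mathcal A_V\}.$$
Hence $r(Jx)=\dim V_x$ is lower semicontinuous, the sets $Y_j=[r\le j]$ are closed, and $\Pi$ is continuous on each set where $r$ is constant.

A *test map* is a product $\Psi=F_1(x_{t_1})\otimes\cdots\otimes F_n(x_{t_n})$, where $t_1\le\dots\le t_n$ are rational and each $F_i$ lies in a fixed basis of some $\mathcal A_{V_i}$. We take $\Pi$ in the tensor product. The components of test maps determine laws of paths. So $P$ is symmetric at $\tau$ if and only if
$$E\big[\xi\,(I-\Pi(x_\tau))\Psi;\ \tau<t_1\big]=0\tag{4}$$
for all test maps $\Psi$ and all bounded $\mathcal F_\tau$-measurable $\xi$. Countably many $\xi$ suffice. The action of $K_{x_\tau}$ on the future does not change the radial path. So in this case (4) remains true with any bounded function of $\omega$ inserted, and hence it holds under $P^\omega$ for almost all $\omega$.

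We say that $\omega$ *avoids* $Y_j$ on an interval if neither $y_s$ nor $y_{s-}$ lies in $Y_j$ for $s$ in the interval. The left limit at the left endpoint is disregarded. For rational $q$, let
$$D_q^j=\inf\{t\ge q;\ \omega\text{ does not avoid }Y_j\text{ on }[q,t]\}.$$
This is a stopping time of $y$. By quasi-left-continuity, $y$ lies in $Y_j$ at time $D^j_q$, almost surely on $[D_q^j<\infty]$. Let $\mathcal T$ be the countable family consisting of the $T_{q,n}$ and the $D_q^j$ for all $V$. It contains the time $0$.

**Lemma 3** *Let a labelled lift $P$ be symmetric at each time in $\mathcal T$. Then for almost all $\omega$, (4) holds under $P^\omega$ for every stopping time $\tau$, constant times included. In particular, $P$ is symmetric.*

**Proof** Fix $\omega$ outside the null sets above and that of Lemma 2(b), and fix $\Psi$. Under $P^\omega$ the times in $\mathcal T$ are constants, and
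$$(I-\Pi(x_s))\,E^\omega[\Psi\mid\mathcal F_s]=0\tag{5}$$
holds for those among them with $s<t_1$. These include $0$ and the jump times of $\omega$ in that range.

Let $s<t_1$ be any other time, and put $j=r(y_s)$. Take rationals $q_n\uparrow s$ with $q_n<s$, and put $s_n=D^j_{q_n}(\omega)$. Then $s_n\uparrow s$ and $r(y_{s_n})\le j$. By semicontinuity, $r(y_{s_n})=j$ for large $n$. Since $x_{s-}=x_s$ almost surely under $P^\omega$, we have $\Pi(x_{s_n})\to\Pi(x_s)$, and the $\mathcal F_{s_n}$ generate $\mathcal F_s$ up to null sets. Martingale convergence gives (5) at $s$.

Now let $\tau$ be a stopping time, and put $A=\{s;\ r(y_s)=j\}$. Choose a countable set $B\subset A$ such that every point of $A$ lies in $B$ or is a limit from the right of points of $B$. Take finite sets $B_n\uparrow B$, and put $\tau_n=\min\{b\in B_n;\ b\ge\tau\}$. By (5), equation (4) holds under $P^\omega$ at $\tau_n$ with the weight $\xi1_{[\tau\in A]}$. On $[\tau\in A]$ we have $\tau_n\downarrow\tau$ and $\Pi(x_{\tau_n})\to\Pi(x_\tau)$. Let $n\to\infty$ and sum over $j$. $\Box$

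**Lemma 4** *Any radial solution $Q$ from a point $y$, extremal or not, has a lift whose initial point is uniform on the orbit $y$. If $Q$ is extremal, it has a symmetric lift from each point of that orbit.*

**Proof** We use the following theorem of Kurtz [13, Corollary 3.5]. Let $A$ be an operator on the bounded continuous functions of a Polish space. Assume that its domain is an algebra separating probability measures, and that its graph is separable for bounded pointwise convergence. Assume also that $A$ is dissipative, and that for each $x$ the functional $f\mapsto Af(x)$ is a pointwise limit of a sequence of functionals $\lambda\int(f-f(x))d\mu$, with $\lambda\ge0$ and $\mu$ a probability. Let $J$ be a Borel map into a Polish space, and let $\alpha(y,\cdot)$ be a probability kernel carried by $J^{-1}(y)$. Then every solution from $y$ for the operator $\alpha f\mapsto\alpha Af$ has the law of $Jx_t$, as a function defined for almost all $t$, for some solution $x_t$ for $A$ with initial law $\alpha(y,\cdot)$.

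Refine the topology of $X$ to a Polish topology with the same Borel sets in which all $Lf$ are continuous. Dissipativity follows from (A2). The approximation property follows from (A2) by the bipolar theorem, and sequences suffice because $\mathcal A$ has a countable basis. Let $\alpha(y,\cdot)$ be the uniform measure on the orbit $y$, so that the projected operator is $L^Y$. The resulting solution has an rcll modification in the original topology [5, Theorem 4.3.6]. This proves the first claim.

Let $Q$ be extremal. By Lemma 2(a), $x_0$ is independent of $\omega$. Conditioning on $x_0$ and translating, we see that the set $\Lambda$ of lifts of $Q$ from a given point is nonempty. It is tight by [5, Theorems 3.9.1 and 3.9.4].

We claim that along any weakly convergent sequence in $\Lambda$, the expectation of
$$Z(\omega)\prod_{i=1}^m\varphi_i(x_{\sigma_i})\tag{6}$$
converges to its expectation under the limit law. Here $Z$ is bounded and Borel, the $\sigma_i$ are bounded stopping times of $y$, and the $\varphi_i$ are components of bounded Borel equivariant maps.

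On each orbit such a map is a linear combination of basis elements of $\mathcal A_V$, with coefficients that are Borel in $y$. Outside an event of small $Q$-probability, finitely many elements and bounded coefficients suffice. So we may assume $\varphi_i\in\mathcal A$. By (1) we may replace $\varphi_i(x_{\sigma_i})$ by its average over $[\sigma_i,\sigma_i+\epsilon]$, with an error that is uniformly small on $\Lambda$, and small for the limit law by right continuity. By Fubini's theorem it then suffices to treat almost all constant times. For these, approximate $Z$ in $L^1(Q)$ by bounded continuous functions. This proves the claim.

It follows that $\Lambda$ is compact. It also follows from (4) that the set $\Lambda_\sigma$ of its members that are symmetric at $\sigma\in\mathcal T$ is closed.

Take finitely many times in $\mathcal T$, and rearrange them as stopping times $\sigma_1\le\dots\le\sigma_m$. Put $\sigma_0=0$ and $\sigma_{m+1}=\infty$. Let $x_t$ have a law in $\Lambda$. Given this path, choose independent elements $h_i$ with Haar distribution on $K_{x_{\sigma_i}}$, and put
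$$x'_t=h_1\cdots h_i\,x_t\qquad(\sigma_i\le t<\sigma_{i+1}).$$
Since $h_i$ fixes $x_{\sigma_i}$ and $L$ is invariant, the law of $x'$ lies in $\Lambda$.

Now condition on $x$ and on all $h_l$ with $l\ne i$, and write $a=h_1\cdots h_{i-1}$. The path of $x'$ up to $\sigma_i$ is then fixed. Its future is a fixed path acted on by $ah_ia^{-1}$, which has Haar distribution on $K_{x'_{\sigma_i}}$. So $x'$ is symmetric at each $\sigma_i$, and hence at each of the original times. By compactness $\bigcap_{\sigma\in\mathcal T}\Lambda_\sigma$ is nonempty, and Lemma 3 completes the proof. $\Box$

## 5 Angular part

Fix $V$. For a labelled lift of $Q$ and $-1\le j\le\dim V$, consider two properties.

**$(\mathrm M_j)$** Let $u<t$ be rational and $F\in\mathcal A_V$. For almost all $\omega$ that avoid $Y_j$ on $[u,t]$, there is an equivariant map $\tilde F$ from the orbit $y_u$ to $V$ such that
$$E^\omega[F(x_t)\mid\mathcal F_u]=\tilde F(x_u),\qquad|\tilde F|\le|F|(y_t).$$

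**$(\mathrm I_j)$** For almost all $\omega$, we have $E^\omega[F(x_t)\mid\mathcal F_s]\in V_{x_s}$ whenever $F\in\mathcal A_V$, $s$ is real, $t>s$ is rational, and $\omega$ avoids $Y_j$ on $(s,t]$.

Property $(\mathrm M_{\dim V})$ is void, while $(\mathrm M_{-1})$ holds with no restriction on the path. We pass from the first to the second by descending induction.

For a finite signed measure $\delta$ on an orbit, let $\|\delta\|$ be the supremum of $|\delta(\Phi)|$ over the equivariant maps $\Phi$ from that orbit to $V$ with $|\Phi|\le1$. Each such $\Phi$ is the restriction of an element of $\mathcal A_V$.

Fix a rational $q$ and a bounded $\mathcal F_q$-measurable $\xi$. For $t\ge q$, define a signed measure on the orbit $y_t$ by
$$\delta_t(f)=E^\omega[\xi f(x_t)].$$
It is weakly rcll, and $\mathcal G_t$-adapted by Lemma 2(a). The proof of part (a) below follows the derivation of the filtering equation in [8].

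**Lemma 5**

*(a) For $F\in\mathcal A_V$, $T<\infty$ and $\mathcal G_t$-stopping times $q\le\sigma\le\sigma'\le T$,*
$$E\sup_{\sigma\le t\le\sigma'}|\delta_t(F)-\delta_\sigma(F)|^2\le C_{F,T}\,E\int_\sigma^{\sigma'}\|\delta_s\|^2ds.$$

*(b) Almost surely, $\|\delta_s\|\le\|\delta_{s-}\|$ at every jump time $s>q$ of $\omega$.*

*(c) Assume $(\mathrm M_j)$ and $(\mathrm I_j)$. Almost surely, $\|\delta_t\|\le\|\delta_s\|$ whenever $q\le s<t$ and $\omega$ avoids $Y_j$ on $(s,t]$.*

**Proof** (a) We have
$$\delta_t(F)=\delta_q(F)+\int_q^t\delta_s(LF)\,ds+N_t,\qquad N_t=E^\omega[\xi(M^F_t-M^F_q)],$$
where $N$ is a $\mathcal G_t$-martingale, bounded on $[q,T]$. Since $LF$ is bounded and equivariant, $|\delta_s(LF)|\le C\|\delta_s\|$.

Fix a unit vector $v\in V$, put $N^v=\langle v,N\rangle$, and let $Z=\sum_i\int H^idM^{g_i}$ be elementary. Conditioning on $\omega$ in the product formula for $\xi(M^F-M^F_q)$ and $Z$ gives
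$$d\langle N^v,Z\rangle_s=\sum_iH^i_s\,\big\langle v,\delta_s(\Gamma(F,g_i))\big\rangle\,ds.$$
For fixed $s$ and $\omega$, put $g=\sum_iH_s^ig_i$. The map $\Gamma(F,g)$ is equivariant, and $|\Gamma(F,g)|^2\le C\,\Gamma(g,g)$. Also $\Gamma(g,g)(y_s)\,ds=d\langle Z\rangle_s$. Therefore
$$\Big|E\int_\sigma^{\sigma'}d\langle N^v,Z\rangle\Big|^2\le C\,E\int_\sigma^{\sigma'}\|\delta_s\|^2ds\cdot E\int_\sigma^{\sigma'}d\langle Z\rangle.$$
By Lemma 1(b) we may let $Z$ tend to $N^v$. Doob's inequality then gives (a).

(b) Let $w\ge0$ be a bounded $\mathcal G_t$-predictable field on $Y$, supported by $q<s\le T$. Put
$$\Phi_s(x)=\int\nu_g(x,dz)\,w(s,Jz)F(z).$$
This map is equivariant, and its norm is at most $\int\nu_g(x,dz)\,w(s,Jz)|F(z)|$. Also $\delta_s=\delta_{s-}$ for all but countably many $s$. Using (3) twice, we get
$$\begin{aligned}E\sum_s(\Delta g(y_s))^4w(s,y_s)\langle v,\delta_s(F)\rangle&=E\int\langle v,\delta_s(\Phi_s)\rangle\,ds\\&\le E\sum_s(\Delta g(y_s))^4w(s,y_s)\,\|\delta_{s-}\|\,|F|(y_s).\end{aligned}$$
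By Lemma 1(a), at the jump times of $\omega$ we have $\delta_s(F)=W(s,y_s)$ for a predictable field $W$. Take for $w$ the indicator of $\langle v,W(s,y)\rangle>\|\delta_{s-}\|\,|F|(y)$ on $q<s\le T$. It follows that this inequality never occurs at a time with $\Delta g(y_s)\ne0$. Letting $v,F,g,T$ range over countable sets proves (b).

(c) Let $u\in(s,t)$ be rational. For rational $t'>t$ close to $t$, property $(\mathrm M_j)$ gives $|\delta_{t'}(F)|=|\delta_u(\tilde F)|\le\|\delta_u\|\,|F|(y_{t'})$. Letting $t'\downarrow t$ yields $\|\delta_t\|\le\|\delta_u\|$.

Choose $F_1,\dots,F_m\in\mathcal A_V$ whose values form an orthonormal basis of $V_x$ for $x$ in the orbit $y_s$. Let $F\in\mathcal A_V$ satisfy $|F|(y_u)\le1$, and put $c_i=\langle F,F_i\rangle(y_u)$. By $(\mathrm I_j)$,
$$\delta_u(F)=\sum_iE^\omega\big[\xi\,\langle F(x_u),F_i(x_s)\rangle F_i(x_s)\big]=\delta_s\Big(\sum_ic_iF_i\Big)+R,$$
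where $|R|\le\sup|\xi|\sum_iE^\omega|F_i(x_u)-F_i(x_s)|$. This bound tends to $0$ as $u\downarrow s$. The sum $\sum c_i^2$ is at most the largest eigenvalue of the Gram matrix of the $F_i$ at $y_u$, which tends to $1$. Both bounds are uniform in $F$. Hence $\limsup_{u\downarrow s}\|\delta_u\|\le\|\delta_s\|$. $\Box$

Given a labelled lift $x_t$, its *random rotation* is $kx_t$, where $k$ is an independent Haar element of $K$ that is added to the label.

**Lemma 6** *Let $\mathcal C$ be a class of labelled lifts of $Q$ that is closed under random rotation, and let $j\geq0$. If all its members satisfy $(\mathrm M_j)$ and $(\mathrm I_j)$, then they all satisfy $(\mathrm M_{j-1})$.*

**Proof** We first show that, for any member of $\mathcal C$,
$$\delta_q=0\quad\text{implies}\quad\|\delta_t\|=0\ \text{ for }q\le t<D_q^{j-1}.\tag{7}$$
Let $\sigma=\inf\{t\ge q;\ \|\delta_t\|>0\}$. By Lemma 5(a), $\|\delta_\sigma\|=0$ on $[\sigma<\infty]$. Suppose that $\sigma<D_q^{j-1}$ with positive probability. On this event $r(y_\sigma)\ge j$. So there are $T<\infty$ and $F_1,\dots,F_j\in\mathcal A_V$, with Gram matrix $G(y)$, such that
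$$\Omega_0=[\sigma\le T,\ G(y_\sigma)>I]$$
has positive probability. When $j=0$ the condition on $G$ is void. On $\Omega_0$, let $\sigma'$ be the first time after $\sigma$ at which $G(y_t)>I$ fails, or $\sigma+1$ if that is smaller. Then $\sigma'>\sigma$.

If $r(y)=j$ and $G(y)\ge I$, the values of the $F_i$ form a basis of $V_x$ over $y$. Every signed measure $\delta$ on the orbit $y$ then satisfies
$$\|\delta\|^2\le\sum_i|\delta(F_i)|^2.\tag{8}$$
We claim that on $\Omega_0$, for $\sigma\le t<\sigma'$,
$$\|\delta_t\|^2\le\sup_{\sigma\le s\le t}\sum_i|\delta_s(F_i)|^2.\tag{9}$$
Let $\gamma$ be the last time in $(\sigma,t]$ at which $y_s$ or $y_{s-}$ lies in $Y_j$, or $\gamma=\sigma$ if there is none. By Lemma 5(c), $\|\delta_t\|\le\|\delta_\gamma\|$. There are three cases.

- If $\gamma=\sigma$, then $\|\delta_\gamma\|=0$.
- If $y_\gamma\in Y_j$, apply (8) to $\delta_\gamma$.
- Otherwise $y_{\gamma-}\in Y_j$ and $\gamma$ is a jump time of $\omega$. Apply Lemma 5(b), and then (8) to $\delta_{\gamma-}$.

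This proves (9). Let $\psi(h)$ be the expectation over $\Omega_0$ of the right side of (9) at $t=(\sigma+h)\wedge\sigma'$. Lemma 5(a) and (9) give $\psi(h)\le C\int_0^h\psi$. Hence $\psi=0$, and $\|\delta_t\|=0$ on $[\sigma,\sigma')$. This contradicts the definition of $\sigma$, and proves (7).

Now let $x\in\mathcal C$, and let $x'=kx$ be its random rotation, with filtration $\mathcal F_t'$. Fix rationals $q<t$. For $z$ in the orbit $y_q$, define
$$\tilde F(z)=E^\omega[\Pi(z)\,aF(x_t)],$$
where $a\in K$ is any element with $ax_q=z$. The choice of $a$ does not matter. The map $\tilde F$ is equivariant and $|\tilde F|\le|F|(y_t)$. Given $x$ and $x'_q=z$, the element $k$ is uniform on $K_za$, and $x_q'$ is independent of $x$ under $P^\omega$. Hence $E^\omega[F(x_t')\mid x_q']=\tilde F(x'_q)$.

Let $\zeta$ be bounded and $\mathcal F'_q$-measurable, and put $\xi=\zeta-E^\omega[\zeta\mid x_q']$. By Lemmas 2(a) and 1(c), $\xi$ has an $\mathcal F_q'$-measurable version. The corresponding measure $\delta_q$ for $x'$ is zero. So (7) gives
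$$E^\omega[\zeta F(x_t')]=E^\omega[\zeta\tilde F(x_q')]\qquad\text{on }[t<D_q^{j-1}].$$
Letting $\zeta$ range over a countable generating algebra, we get $E^\omega[F(x'_t)\mid\mathcal F'_q]=\tilde F(x'_q)$ on this event. Multiply by $k^{-1}$ and use the independence of $k$ to obtain $(\mathrm M_{j-1})$ for $x$. $\Box$

**Proof of Theorem 1** Existence is Lemma 4. Let $\mathcal C$ be the class of labelled lifts that are symmetric at the times in $\mathcal T$. It is closed under random rotation. By Lemma 3 its members satisfy every $(\mathrm I_j)$. By Lemma 6 they satisfy $(\mathrm M_{-1})$ for every $V$. Thus, for almost all $\omega$, the process $x_t$ at rational times is Markov under $P^\omega$, for the filtration that contains the label.

Let $P_1$ and $P_2$ be symmetric lifts from $x$. Mix them with equal weights, using the index as label. The mixture lies in $\mathcal C$. Since $x_0$ is constant, the Markov property shows that the path is independent of the label under $P^\omega$. The label is independent of $\omega$, because both lifts have radial law $Q$. Hence $P_1=P_2$. $\Box$

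## 6 Invariant Markov processes

If $(P_x)$ is an invariant strong Markov family, then $Q_{Jx}=JP_x$ defines a strong Markov family for $L^Y$, as in [15, Theorem 1]. We call it the radial part of $(P_x)$.

**Theorem 2** *Every strong Markov family $(Q_y)$ of extremal radial solutions is the radial part of exactly one invariant strong Markov family for $L$. In particular, if the martingale problem for $L^Y$ is well posed, then $L$ has exactly one invariant strong Markov family.*

**Proof** The members of such a family are symmetric lifts, so uniqueness follows from Theorem 1.

For existence, let $P_x$ be the symmetric lift of $Q_{Jx}$ from $x$. Uniqueness gives $P_{kx}=kP_x$. By Lemma 3 and (4), the graph of $x\mapsto P_x$ is defined by countably many Borel conditions. Hence this map is Borel.

Let $\tau$ be a stopping time, and let $P'$ be the conditional law of $\theta_\tau x$ given $\mathcal F_\tau$ under $P_x$. Almost surely on $[\tau<\infty]$, it is a solution from $x_\tau$. It is also almost surely symmetric at each $\sigma\in\mathcal T$, because $P_x$ is symmetric at the stopping time $\tau+\sigma\circ\theta_\tau$.

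It remains to identify the radial law of $P'$. By Lemma 1(c), the strong Markov property of $(Q_y)$ extends to all $\mathcal G_t$-stopping times. Thus, for a bounded Borel function $Z$ on $D(Y)$, the $\mathcal G_t$-optional projection of $Z(\theta_t\omega)$ is $Q_{y_t}(Z)$. By Lemma 2(a) and the monotone class theorem, a bounded measurable process that depends only on $\omega$ has the same optional projection for $\mathcal G_t$ as for $\mathcal F_{t+}$. So $P'$ has radial law $Q_{y_\tau}$. Lemma 3 and Theorem 1 now give $P'=P_{x_\tau}$.

For the last statement, the solutions of a well posed problem are extremal and form a strong Markov family [5, §4.4]. $\Box$

Without uniqueness, Krylov's method [12] selects a strong Markov family by successively maximizing functionals $E\int_0^\infty e^{-\lambda t}f(x_t)dt$. Non-invariant $f$ may destroy the symmetry, while invariant $f$ see only the radial part. Theorem 2 closes this gap.

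**Theorem 3** *If $Lf$ is continuous for every $f\in\mathcal A$, then $L$ has an invariant strong Markov family.*

**Proof** The operator $L^Y$ maps a dense subalgebra of $C(Y)$ into $C(Y)$ and satisfies the maximum principle in (A2). So radial solutions exist from every point, and Krylov's procedure selects a strong Markov family of them; see [5, §4.5] and [19, §12.2]. Each step replaces a convex set of solutions by one of its faces, and these faces shrink to a single solution. That solution is therefore extremal. Apply Theorem 2. $\Box$

## 7 A class of elliptic diffusions

Let $K$ be a closed subgroup of $O(n)$, with Lie algebra $\mathfrak k$. Consider
$$L=\frac12\sum_{i,l}a_{il}(x)\partial_i\partial_l+\sum_ib_i(x)\partial_i,$$
where $a$ and $b$ are bounded and Borel, $a(kx)=ka(x)k^{-1}$, and $b(kx)=kb(x)$.

Take $X=\mathbb R^n\cup\{\infty\}$, identified with the sphere by stereographic projection. Let $\mathcal A$ be the polynomials on the sphere, and put $Lf(\infty)=0$. Then (A1) and (A2) hold. The algebra $\mathcal A$ is dense in $C^2$ of the sphere, on which $L$ is bounded. So solutions from finite points are the usual continuous, non-exploding solutions of [19]. Radial solutions are obtained by testing only against invariant functions in $C_c^\infty(\mathbb R^n)$.

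We impose one condition on the action.

**(C)** For every $x\in\mathbb R^n$, the orbits of $K_x$ in the normal space $(\mathfrak kx)^\perp$ are connected.

This holds if all isotropy groups are connected, as for $U(m)$ acting on Hermitian matrices by conjugation. It also holds for $O(m)$ or $SO(m)$ acting on real symmetric matrices. In that case the normal space consists of the matrices commuting with $x$, and the orbits of $K_x$ in it are products of isospectral sets.

**Theorem 4** *Assume (C), and assume $a\ge\lambda I$ for some $\lambda>0$. Then every extremal radial solution has exactly one lift from each point of its initial orbit. Consequently, for each $x\in\mathbb R^n$, the operator $L$ has a unique solution from $x$ if and only if $L^Y$ has a unique solution from $Jx$.*

The proof rotates the path gradually, at a cost in entropy that can be made arbitrarily small. This is the idea behind the absence of continuous symmetry breaking in two dimensional spin systems [18]. It also expresses the spinning at the origin described in [10].

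**Proof** Let $\mathcal C$ be the class of all labelled lifts of an extremal $Q$. We show that if $(\mathrm M_j)$ holds throughout $\mathcal C$, then so does $(\mathrm I_j)$. Lemma 6 and the proof of Theorem 1 then give the first assertion.

Let $P\in\mathcal C$, and write $dx=b\,dt+dM$. Fix rationals $u<t$ and $A\in\mathfrak k$. Let $\phi$ be piecewise linear, with $\phi=0$ on $[0,u]$ and $\phi=1$ on $[t,\infty)$. Put
$$N=-\int_0^\cdot\dot\phi(s)\,\langle a(x_s)^{-1}Ax_s,dM_s\rangle,\qquad\rho=\exp\big(N_t-\tfrac12\langle N\rangle_t\big).$$
The variable $\sup_{s\le t}|x_s|$ has Gaussian tails, so Novikov's criterion on short intervals gives $E\rho=1$. By Girsanov's theorem and invariance, $x'_s=e^{\phi(s)A}x_s$ is a solution under $\rho P$.

For invariant $g$ we have $\langle Ax,\nabla g(x)\rangle=0$, so $\langle N,M^g\rangle=0$. By Lemma 1(b), $N$ and its exponential martingale are orthogonal to every bounded $\mathcal G_t$-martingale. Hence
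$$E^\omega[\rho\mid\mathcal F_u]=1,\qquad E^\omega[N_t\mid\mathcal F_u]=0.\tag{10}$$
Thus the law $P'$ of $x'$ under $\rho P$ lies in $\mathcal C$, and it agrees with $P$ on $\mathcal F_u\vee\mathcal G$.

Put $v_u=E^\omega[F(x_t)\mid\mathcal F_u]$. Apply $(\mathrm M_j)$ to the labelled mixture of $P$ and $P'$. If $\omega$ avoids $Y_j$ on $[u,t]$, the same map $\tilde F$ serves for both laws, so
$$v_u=\tilde F(x_u)=e^A\,E^\omega[\rho F(x_t)\mid\mathcal F_u].$$
By (10), $E^\omega[-\log\rho\mid\mathcal F_u]=\frac12E^\omega[\langle N\rangle_t\mid\mathcal F_u]$. Pinsker's inequality therefore gives
$$|e^Av_u-v_u|^2\le\frac{\sup|F|^2}{\lambda}\,E^\omega\Big[\int_u^t\dot\phi(p)^2|Ax_p|^2dp\ \Big|\ \mathcal F_u\Big].\tag{11}$$
For almost all $\omega$, this holds simultaneously for countable dense families of $u,t,F,A,\phi$. By continuity in $A$, it also holds for bounded $\mathcal F_u$-measurable $A$.

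Let $w(h)=h(1+\log^+(1/h))$. Since $a$ and $b$ are bounded, the Garsia–Rodemich–Rumsey inequality [19, §2.1] gives integrable random variables $C_t$ with
$$|x_p-x_s|^2\le C_t\,w(p-s)\qquad(0\le s<p\le t).$$
Fix $\omega$ outside the null sets above, with $E^\omega C_t<\infty$ for all $t$. Let $s$ be real and $t>s$ rational, and suppose that $\omega$ avoids $Y_j$ on $(s,t]$.

Take for $A$ the orthogonal projection of a fixed element of $\mathfrak k$ onto the Lie algebra of $K_{x_s}$. Then $|Ax_p|\le|A|\,|x_p-x_s|$. Optimizing (11) over $\phi$, we obtain for rational $u\in(s,t)$
$$E^\omega|e^Av_u-v_u|^2\le C\,E^\omega C_t\cdot\Big(\int_u^t\frac{dp}{w(p-s)}\Big)^{-1}.$$
The integral diverges as $u\downarrow s$, and $v_u$ converges to $v=E^\omega[F(x_t)\mid\mathcal F_{s+}]$. Letting the fixed element range over a countable dense set, we conclude that $v$ is almost surely fixed by the identity component of $K_{x_s}$.

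It remains to treat the other components. Choose $k_u\in K$ so that $k_ux_s$ is a point of the orbit of $x_s$ nearest to $x_u$. We may arrange that $k_u$ tends to the identity as $u\downarrow s$. The vector $k_u^{-1}x_u-x_s$ is normal to the orbit at $x_s$. By (C), any given component of $K_{x_s}$ contains an element $h_u$ that fixes this vector. Then $k_uh_uk_u^{-1}$ fixes $x_u$, and hence fixes $v_u=\tilde F(x_u)$. A limit point of the $h_u$ lies in the given component and fixes $v$. Therefore $v\in V_{x_s}$, and conditioning on $\mathcal F_s$ gives $(\mathrm I_j)$.

If the radial solution from $Jx$ is unique, it is extremal, and every solution from $x$ is a lift of it. So the solution from $x$ exists and is unique. Conversely, suppose $P$ is the only solution from $x$. Then $kP$ is the only one from $kx$. By the first part of Lemma 4, every radial solution from $Jx$ is the radial law of a mixture of the $kP$, and hence equals $JP$. $\Box$

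Example 1 shows that ellipticity cannot be dropped from Theorem 4. We do not know whether (C) can be.

**Example 4:** On real symmetric matrices, let $p(x)$ be the orthogonal projection onto the matrices commuting with $x$. Take $a=p+\beta(I-p)$ with $\beta>0$, and $b=0$. This is the type of matrix diffusion whose eigenvectors Allez and Guionnet [1] follow up to the first collision. Where the spectrum is simple, its radial part is Dyson's operator
$$\frac12\sum_i\partial_i^2+\frac\beta2\sum_{i\ne l}\frac{1}{\lambda_i-\lambda_l}\,\partial_i,$$
which lowers the degree of symmetric polynomials. Every radial solution has a lift, which has Gaussian tails and, by Krylov's estimate, spends no time on matrices with a multiple eigenvalue. So the moments, and hence the marginal laws, of every radial solution are determined by its initial point. The radial problem is therefore well posed [5, Theorem 4.4.2]. By Theorem 4 the matrix diffusion is unique in law from every initial matrix.

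## References

[1] R. Allez and A. Guionnet, A diffusive matrix model for invariant β-ensembles, *Electron. J. Probab.* 18 (2013).

[2] C. Dellacherie and P.-A. Meyer, *Probabilities and Potential*, North-Holland, 1978.

[3] K. D. Elworthy, Y. Le Jan and X.-M. Li, *The Geometry of Filtering*, Birkhäuser, 2010.

[4] K. B. Erickson, Continuous extensions of skew product diffusions, *Probab. Theory Related Fields* 85 (1990).

[5] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[6] S. N. Evans, A. Hening and E. Wayman, When do skew-products exist?, *Electron. Commun. Probab.* 20 (2015).

[7] S. N. Evans and R. B. Sowers, Pinching and twisting Markov processes, *Ann. Probab.* 31 (2003).

[8] M. Fujisaki, G. Kallianpur and H. Kunita, Stochastic differential equations for the non linear filtering problem, *Osaka J. Math.* 9 (1972).

[9] A. R. Galmarino, Representation of an isotropic diffusion as a skew product, *Z. Wahrsch. Verw. Gebiete* 1 (1963).

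[10] K. Itô and H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer, 1965.

[11] J. Jacod and M. Yor, Étude des solutions extrémales et représentation intégrale des solutions pour certains problèmes de martingales, *Z. Wahrsch. Verw. Gebiete* 38 (1977).

[12] N. V. Krylov, On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes, *Math. USSR Izv.* 7 (1973).

[13] T. G. Kurtz, Martingale problems for conditional distributions of Markov processes, *Electron. J. Probab.* 3 (1998), no. 9.

[14] J.-A. Lázaro-Camí and J.-P. Ortega, Reduction, reconstruction, and skew-product decomposition of symmetric stochastic differential equations, *Stoch. Dyn.* 9 (2009).

[15] M. Liao, A decomposition of Markov processes via group actions, *J. Theoret. Probab.* 22 (2009); arXiv:1412.7843.

[16] N. Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators, *Ann. Scuola Norm. Sup. Pisa* 24 (1997).

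[17] E. J. Pauwels and L. C. G. Rogers, Skew-product decompositions of Brownian motions, *Contemp. Math.* 73 (1988).

[18] C.-E. Pfister, On the symmetry of the Gibbs states in two dimensional lattice systems, *Comm. Math. Phys.* 79 (1981).

[19] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

[20] J. Vuolle-Apiala, Excursion theory for rotation invariant Markov processes, *Probab. Theory Related Fields* 93 (1992).
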